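\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}{Question}
\newtheorem{conj}{Conjecture}
\newtheorem*{mainthm}{Main Theorem}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\RCD}{\operatorname{RCD}}
\newcommand{\ra}{\rightarrow}
\newcommand{\dra}{\dashrightarrow}

\title{Number Fields Missed By Families With Few Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
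The parametric dimension of a finite group $G$ over a number field $k$ is the least dimension of an
algebraic family which specializes to all Galois extensions of $k$ with group $G$. K\"onig and Neftin showed
that two parameters always suffice locally, and left open whether more can be needed globally. We show that
they can: over every number field, $S_6$ has parametric dimension exactly $3$, and $S_n$ has parametric
dimension at least $3$ for $n \geq 6$ and at least $4$ for large $n$. We also reduce the unboundedness of
parametric dimension to a problem in complex geometry. These results use the weak Bombieri--Lang conjecture,
for which we rely on a recent preprint of OpenAI.
\end{abstract}

\maketitle

\section*{Notation}
\noindent
Throughout, $k$ is a number field with algebraic closure $\kbar \subset \C$. For a finite place $v$ we write
$k_v$ for the completion and $\F_v$ for the residue field. The letter $G$ denotes a finite group. The
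\textbf{rank} of a finite abelian group is its least number of generators.

\medskip\noindent
A \textbf{variety} is a reduced quasi-projective scheme over a field; it may be reducible. Birational
invariants of a geometrically irreducible variety, such as the Kodaira dimension $\kappa$, are those of a
smooth projective model. A point counts as a variety of general type. A property holds at a
\textbf{very general} complex point if it holds outside a countable union of nowhere dense closed subvarieties.

\medskip\noindent
A \textbf{$G$-cover} is a $G$-torsor $X \ra Y$ over a $k$-variety $Y$, and its dimension is $\dim Y$. A finite
disjoint union of $G$-covers is again a $G$-cover. A Galois field extension $L/k$ with group $G$ is a
\textbf{specialization} of the cover if $\Spec L \cong X_y$ for some $y \in Y(k)$; otherwise the cover
\textbf{misses} $L$. The \textbf{parametric dimension} $\pd_k(G)$ is the least dimension of a $G$-cover which
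misses no such $L$.

\medskip\noindent
An irreducible complex variety of positive dimension will be called \textbf{basic} if it is rationally
connected, or if it is not uniruled and has $\kappa \leq 0$. We write $b(n)$ for the least dimension of a basic
variety with a faithful action of the alternating group $A_n$.

\section{Introduction}
\noindent
How many parameters does it take to write down all extensions of degree $n$ of a given number field?

\medskip\noindent
By theorems of Hermite and Joubert (see \cite{Kraft}), every quintic or sextic extension of $k$ is generated
by a root of a polynomial of the form
\[ x^5 + ax^3 + bx + b, \qquad \text{respectively} \qquad x^6 + ax^4 + bx^2 + cx + c. \]
If the family is required to work over every field containing $k$, the number of parameters needed is the
essential dimension $\ed_k(S_n)$ of Buhler and Reichstein \cite{BR}. For $n \geq 5$ it lies between
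$\lfloor n/2 \rfloor$ and $n-3$. One has $\pd_k(G) \leq \ed_k(G)$. But lower bounds for essential dimension
come from extensions of function fields, and they do not apply to a family which only has to work over $k$.

\medskip\noindent
The arithmetic problem was taken up by O'Neil \cite{ONeil} and by K\"onig and Neftin \cite{KN}. For many
groups one parameter is known to be too few, by work of K\"onig and Legrand \cite{KL} and of K\"onig, Legrand
and Neftin \cite{KLN}. The latter paper finds local extensions which a one-parameter family cannot produce.
This method goes no further: for every $G$ there is a two-dimensional $G$-cover which specializes to all
$G$-extensions of $k_v$, for all but finitely many $v$ \cite{KN}. This leaves the following problem.

\begin{ques}
\label{QUES}
Let $k$ be a number field. \\
a) Is there a finite group $G$ with $\pd_k(G) > 2$? \\
b) Is $\pd_k(G)$ unbounded as $G$ varies?
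\end{ques}

\noindent
To our knowledge, no lower bound greater than $2$ was known for any $G$ and $k$. We answer part a), and we
reduce part b) to geometry. The arithmetic input is the weak form of the Bombieri--Lang conjecture.

\begin{thm}[OpenAI \cite{OAI}]
\label{BL}
Let $W$ be a geometrically irreducible variety of general type and positive dimension over a number field $K$.
Then $W(K)$ is not Zariski dense in $W$.
\end{thm}

\noindent
The preprint \cite{OAI} is very recent, and we have not checked its proof. A reader who prefers may treat
Theorem \ref{BL} as a hypothesis. It is invoked once, in Step 3 of the proof of Theorem \ref{TOOL}, and all our
lower bounds for $\pd_k$ depend on it.

\begin{mainthm}
Let $k$ be a number field and let $n \geq 6$. \\
a) We have $\pd_k(S_n) \geq 3$. In particular $\pd_k(S_6) = 3$. \\
b) There is an absolute constant $n_0$ such that $\pd_k(S_n) \geq 4$ for all $n \geq n_0$. \\
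c) We have $\pd_k(S_n) \geq \min(\lfloor n/2 \rfloor, b(n))$. \\
In each case, an $S_n$-cover of dimension less than the stated bound misses an $S_n$-extension of $k$ with any
prescribed behavior at finitely many finite places.
\end{mainthm}

\noindent
A polynomial of degree $n$ depending on $d$ parameters defines an $S_n$-cover of dimension at most $d$, namely
the variety of orderings of its roots over the locus where it is separable. So no finite list of two-parameter
polynomials produces all sextic fields, and the number of parameters in Joubert's form is optimal even over
$\Q$.

\medskip\noindent
Specializations of a cover correspond to rational points on its twists (the twisting lemma, see
\cite{Debes}). Applying Theorem \ref{BL} to one twist at a time is of no use, since each twist needs only a
single point. We consider instead a family of twists indexed by the rational points of a simple abelian
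variety, and apply Theorem \ref{BL} to a subvariety of the total space. This produces an algebraic map between
covers, whose image is bounded below in dimension by the fixed point method of Reichstein--Youssin and
Koll\'ar--Szab\'o \cite{RY}. The use of Bombieri--Lang on a total space to control the fibers goes back to
Caporaso, Harris and Mazur \cite{CHM}. Closer to our argument is that of Bresciani \cite{Bresciani}, who,
following an idea of T.~Tao, changes the base of a fibration in order to find fibers without rational points.

\medskip\noindent
The general argument is given in $\S 2$, and the Main Theorem is deduced in $\S 3$. We do not settle
Question \ref{QUES}b). In $\S 4$ we state the two geometric conjectures which would do so.

\section{Covers with many specializations}

\subsection{Testing a cover against an abelian variety}

\begin{thm}
\label{TOOL}
Let $A$ be an abelian variety over $k$, let $U \subset A$ be a dense open subset, and let $D \ra U$ be a
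connected $G$-cover. Let $\overline{D}$ be the normalization of $A$ in $D$, and let $B \subset G$ be an
abelian subgroup. Suppose: \\
(i) $A$ is geometrically simple. \\
(ii) $B$ fixes a smooth point of $\overline{D}(\kbar)$. \\
(iii) The conjugates of $B$ generate $G$. \\
Let $X \ra Y$ be a $G$-cover. Let $\Sigma \subset U(k)$ be a Zariski dense set such that each torsor $D_P$,
$P \in \Sigma$, is isomorphic to $X_y$ for some $y \in Y(k)$. Then there is a closed subvariety
$Y_0 \subset Y$, with preimage $X_0 \subset X$, such that: \\
a) The points $y \in Y_0(k)$ with $X_y \cong D_P$ for some $P \in \Sigma$ are Zariski dense in $Y_0$. \\
b) $X_0$ is geometrically irreducible. \\
c) If $(X_0)_{\kbar} \dra V$ is a dominant $G$-equivariant rational map, $V$ is of general type and $G$ acts
faithfully on $V$, then $\dim V \geq \rank B$.
\end{thm}

\noindent
We will use the following facts about smooth projective irreducible complex varieties.

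\medskip\noindent
(F1) If $W \ra Z$ is surjective with connected fibers and its general fiber $F$ is of general type, then
$\kappa(W) \geq \dim F + \kappa(Z)$ (Koll\'ar \cite{Kollar}).

\smallskip\noindent
(F2) If $\kappa(\Phi) = 0$, then the Albanese map of $\Phi$ is surjective with connected fibers
(Kawamata \cite[Thm.~1]{Kawamata81}).

\smallskip\noindent
(F3) Every irreducible subvariety through a very general point of a variety of general type is of general type.

\medskip\noindent
We also need the ``going down'' theorem \cite[Prop.~A.2]{RY}: if a finite abelian group fixes a smooth point of
a complex variety $Z$, and $Z \dra Z'$ is an equivariant rational map to a projective variety, then the group
fixes a point of $Z'$.

\begin{lemma}
\label{ISOGLEMMA}
Let $A$ be a simple complex abelian variety, $W$ an irreducible variety, and $f: W \ra A$ a dominant morphism.
Suppose that all components of a very general fiber of $f$ are of general type, and that $W$ is not. Then a
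very general point of $W$ lies on an irreducible subvariety $\Phi$ such that $\Phi \ra A$ is birationally
equivalent to an isogeny $A' \ra A$.
\end{lemma}

\begin{proof}
We may assume that $W$ is smooth and projective. Put $m = \dim A$. The base of the Stein factorization of $f$
is finite over $A$, so it has $\kappa \geq 0$. By (F1), $\kappa(W) \geq \dim W - m \geq 0$. After a
modification we may assume that the Iitaka fibration of $W$ is a morphism. Its very general fiber $\Phi$
satisfies
\[ \kappa(\Phi) = 0, \qquad 0 < \dim \Phi = \dim W - \kappa(W) \leq m. \]
If $f$ contracted these fibers, then a very general point of a very general fiber of $f$ would lie on a
subvariety of that fiber which is not of general type, contrary to (F3). So $f(\Phi)$ has positive dimension.
By (F2) it is a translate of an abelian subvariety, hence it is all of $A$. We obtain surjections
$\Phi \ra \Alb(\Phi) \ra A$ with $\dim \Phi \leq m$. The first has connected fibers, so it is birational. The
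second is an isogeny for a suitable choice of origin.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TOOL}]
Step 1: pulling back by an isogeny. Let $A' \ra A_{\C}$ be an isogeny, and put $D' = A' \times_A D$ and
$\overline{D}{}' = A' \times_A \overline{D}$, with $G$ acting on the second factor. As $\overline{D}{}'$ is
\'etale over $\overline{D}_{\C}$, it has a smooth point fixed by $B$. The component through this point is
stable under $B$.

We claim that $D'$ is irreducible. The homomorphism $\pi_1(U) \ra G$ defined by $D$ is surjective, and
$\pi_1(U_{\C})$ is normal in $\pi_1(U)$. Hence the components of $D_{\C}$ all have the same stabilizer, a normal
subgroup of $G$. It contains $B$, so by (iii) it is $G$. Thus $\pi_1(U_{\C}) \ra G$ is surjective. Since
$A' \ra A_{\C}$ is Galois, the same argument now applies to $D'$.

\medskip\noindent
Step 2: construction of $Y_0$. Let $T = (X \times D)/G$, for the diagonal action. It is finite \'etale over
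$Y \times U$, and its $k$-points above $(y,P)$ are the isomorphisms of torsors $D_P \cong X_y$. For each
$P \in \Sigma$ choose $t_P \in T(k)$ above $P$. Since $\Sigma$ is dense, some irreducible component $W$ of the
Zariski closure of $\{t_P\}$ dominates $U$. The points $t_P$ lying on $W$ are dense in it, so $W$ is
geometrically irreducible. Let $Y_0$ be the closure of the image of $W$ in $Y$. Then a) holds. Moreover $Y_0$
is geometrically irreducible, so $G$ permutes the geometric components of $X_0$ transitively.

\medskip\noindent
Step 3: construction of an equivariant map. Let $V$ be a smooth projective variety over $\kbar$ with a
$G$-action, possibly disconnected, whose components are of general type. Let $(X_0)_{\kbar} \dra V$ be dominant
and equivariant, and let $V^{\circ} \subset V$ be a dense $G$-stable open subset. We claim that for some
isogeny $A' \ra A_{\C}$ there is an equivariant rational map
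\[ \psi: D' \dra V^{\circ}_{\C}. \]

Since $W$ dominates $Y_0$, the map $(X_0 \times D)/G \dra (V \times D)/G$ is defined at the generic point of
$W$. Let $W_V$ be the closure of the image of $W$. All of this is defined over a finite extension $K$ of $k$,
and $W_V(K)$ is Zariski dense. As $W_V$ dominates $U$, it has positive dimension. By Theorem \ref{BL}, it is not
of general type.

Now work over $\C$. Let $\widetilde{W} \subset V \times D$ be the preimage of $W_V$, so that
$\widetilde{W} \cong W_V \times_U D$. The fibers of $W_V \ra U$ are therefore isomorphic to the fibers of
$\widetilde{W} \ra D$, which are subvarieties of $V$. Every component of $\widetilde{W}$ dominates $D$, and it
dominates a component of $V$ because $W$ dominates $Y_0$. So the exceptional set of (F3) in $V$ pulls back to a
countable union of nowhere dense closed subsets of $\widetilde{W}$. By dimension, this union contains no
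component of a very general fiber. All such components are thus of general type.

Lemma \ref{ISOGLEMMA} applies to $W_V \ra A$. It gives a subvariety $\Phi \subset W_V$ which meets
$(V^{\circ} \times D)/G$ and is birational over $A$ to some $A'$. The preimage of $\Phi$ in $V \times D$ is
$\Phi \times_U D$, which is equivariantly birational to $D'$. Its projection to $V$ is the required map $\psi$.

\medskip\noindent
Step 4: conclusion. First let $V$ be the finite set of geometric components of $X_0$. Since $D'$ is
irreducible, the image of $\psi$ is a point fixed by $G$. The action is transitive, so $V$ is a single point.
This proves b).

Next let $V$ be as in c). We may replace it by a smooth projective equivariant model, and we take $V^{\circ}$
to be the locus where $G$ acts freely. The closure of $\psi(D')$ is then an irreducible subvariety on which $G$
acts faithfully. Let $V'$ be a smooth projective equivariant model of it. By Step 1 and going down, $B$ fixes
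a point of $V'$. It acts faithfully on the tangent space there, so
$\rank B \leq \dim V' \leq \dim V$.
\end{proof}

\subsection{A corollary on normal subgroups}

\begin{cor}
\label{TOOLCOR}
In the situation of Theorem \ref{TOOL}, suppose that $\dim Y < \rank B$. Then some nontrivial normal subgroup
of $G$ acts faithfully on a basic variety $F$, where either $\dim F < \dim X_0$ or $F$ is birational to
$(X_0)_{\C}$.
\end{cor}

\begin{proof}
Starting with $V_0 = (X_0)_{\kbar}$, we construct dominant equivariant maps $V_i \dra V_{i+1}$ over $\kbar$ for
as long as $G$ acts faithfully on $V_i$. By Theorem \ref{TOOL}c), such a $V_i$ is not of general type. If it is
uniruled, take its maximal rationally connected fibration. If $\kappa(V_i) \geq 0$, take its Iitaka fibration.
In the remaining case, map it to a point. These fibrations are birationally canonical, so $G$ acts on a suitable
model of $V_{i+1}$. In each case the very general complex fiber is basic.

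The dimension drops at each step and $G \neq 1$. So there is a first $i$ for which the action on $V_{i+1}$ has
a nontrivial kernel $N$. Then $N$ acts faithfully on a very general fiber $F$ of $V_i \dra V_{i+1}$. We have
$\dim F = \dim X_0$ only if $i = 0$ and $V_1$ is a point.
\end{proof}

\subsection{The hypotheses for symmetric groups}

\begin{prop}
\label{FAMILY}
Let $n \geq 6$ and $G = S_n$. Let $S$ be a finite set of finite places of $k$, and for $v \in S$ let $\tau_v$
be a $G$-torsor over $k_v$. There are $A$, $U$, $D$ and $B$ satisfying (i)--(iii) of Theorem \ref{TOOL}, with
$\rank B = \lfloor n/2 \rfloor$, and a Zariski dense set $\Sigma \subset U(k)$ such that for all
$P \in \Sigma$, the torsor $D_P$ is connected and $D_P \otimes k_v \cong \tau_v$ for all $v \in S$.
\end{prop}

\begin{proof}
Add to $S$ one new place for each conjugacy class of $G$, and prescribe there the unramified torsor with that
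Frobenius class. No proper subgroup meets every conjugacy class, so any torsor over $k$ with the prescribed
completions is connected. Recall that $S_n$-torsors correspond to \'etale algebras of degree $n$. By Krasner's
lemma and weak approximation, there is a monic separable $f_0 \in k[x]$ of degree $n$ whose torsor of ordered
roots has the completions $\tau_v$.

Put $m = \lfloor n/2 \rfloor$. Let $q \in \Q[x]$ have degree $2m+1$ and Galois group $S_{2m+1}$. The Jacobian
$J$ of $y^2 = q(x)$ has dimension $m$ and is geometrically simple, by a theorem of Zarhin \cite{Zarhin}. The
classes $[(a,\sqrt{q(a)})] - [\infty]$, $a \in \Q$, are infinitely many points of $J$ of degree at most $2$. By
Northcott's theorem one of them has infinite order. Let $A$ be the base change to $k$ of the quadratic twist of
$J$ by the corresponding $q(a)$. Then (i) holds and $A(k)$ is infinite. Since $A$ is geometrically simple, every
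subgroup of finite index in $A(k)$ is Zariski dense.

Choose $P_1 \in A(k) \setminus \{0\}$, local parameters $u_1,\ldots,u_m$ at $P_1$, and an affine open subset
$\Spec R \subset A$ containing $0$ and $P_1$. By the Chinese remainder theorem there is a monic $f \in R[x]$ of
degree $n$ which specializes to $f_0$ at $0$ and satisfies
\[ f \equiv \prod_{i=1}^{m} \left( (x-i)^2 - u_i \right) \cdot x^{n-2m} \pmod{\mathfrak{m}_{P_1}^2}. \]
Let $\mathcal{D} \subset \mathbb{A}^n_R$ be defined by $\prod_j (x-r_j) = f$. It is finite and flat over $R$.
Let $U$ be the locus where $f$ is separable, and let $D$ be the restriction of $\mathcal{D}$ to $U$. Then
$D \ra U$ is an $S_n$-cover, and it is connected because its fiber over $0$ is.

The group $B = \langle (1\,2), (3\,4), \ldots, (2m-1 \ 2m) \rangle$ has rank $m$ and satisfies (iii). It fixes
the point $Q$ of $\mathcal{D}$ above $P_1$ with $r_{2i-1} = r_{2i} = i$ for $i \leq m$, and $r_n = 0$ if $n$ is
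odd. By Hensel's lemma, over $k[[u_1,\ldots,u_m]]$ the polynomial $f$ is the product of at most one linear
factor and of quadratics $(x-a_i)^2 - u_i'$, where $u_i' \equiv u_i$ modulo the square of the maximal ideal. The
completed local ring of $\mathcal{D}$ at $Q$ is therefore
\[ k[[u_1',\ldots,u_m']][s_1,\ldots,s_m]/(s_i^2 - u_i') \cong k[[s_1,\ldots,s_m]]. \]
So $\mathcal{D}$ is smooth at $Q$ and agrees there with $\overline{D}$. This gives (ii).

Finally, the isomorphism class of $D_P$ is a locally constant function of $P \in U(k_v)$. As $A(k_v)$ is
profinite, it has an open subgroup contained in $U(k_v)$ on which this class is $\tau_v$. Let $\Sigma$ be the set
of points of $A(k)$ lying in these subgroups for all $v \in S$. It has finite index in $A(k)$, so it is dense.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{The general bound}
Let $X \ra Y$ be an $S_n$-cover of dimension $d$. If two connected $G$-torsors over $k$ are isomorphic as
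schemes, then they are isomorphic as torsors after changing one action by an automorphism of $G$. We replace
$X \ra Y$ by the disjoint union of the covers obtained from it by all automorphisms of $S_n$. This changes
neither the dimension nor the set of specializations, and it allows us to work with isomorphisms of torsors.
We keep this convention in $\S 3.2$.

\medskip\noindent
Suppose that $d < \min(\lfloor n/2 \rfloor, b(n))$, and that the cover misses no $S_n$-extension with the
prescribed local behavior. Proposition \ref{FAMILY} then puts us in the situation of Corollary \ref{TOOLCOR}.
Every nontrivial normal subgroup of $S_n$ contains $A_n$. So $A_n$ acts faithfully on a basic variety of
dimension at most $d$, a contradiction. This proves part c).

\subsection{Two parameters}
The group $S_6$ does act on a basic surface, namely the K3 surface
$\sum x_i = \sum x_i^2 = \sum x_i^3 = 0$ in $\mathbb{P}^5$. We dispose of such surfaces by a local argument,
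of the kind used for curves in \cite{KLN}.

\begin{lemma}
\label{LOCALLEMMA}
Let $n \geq 6$, and let $M$ be a smooth projective, geometrically irreducible, minimal surface over $k$ with
$\kappa(M) = 0$ and a faithful action of $S_n$. For infinitely many finite places $v$ there is an $S_n$-torsor
$\tau_v$ over $k_v$ which admits no equivariant morphism to $M_{k_v}$.
\end{lemma}

\begin{proof}
The simple group $A_n$ has no nontrivial representation of dimension at most $2$. So it acts on the Albanese
variety of $M_{\C}$ by translations, hence trivially. If $M_{\C}$ were abelian or bielliptic, $A_n$ would act
faithfully on a general fiber of the Albanese map, which is a point or a curve of genus one. This is
impossible. So $M_{\C}$ is a K3 or Enriques surface, and $\omega_M^{\otimes 2}$ is trivial. Being perfect, $A_n$
fixes a nowhere vanishing section of this bundle.

Let $g = (1\,2\,3)$ and $h = (4\,5\,6)$. If a subgroup of $\langle g,h \rangle$ fixes a point of $M(\C)$, then
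it acts faithfully on the tangent space, with a determinant of order dividing both $2$ and $3$. So it embeds in
$\operatorname{SL}_2(\C)$. It follows that the fixed scheme $M^g$ is finite \'etale over $k$. Since finite
abelian subgroups of $\operatorname{SL}_2(\C)$ are cyclic, it also follows that $M^g \cap M^h = \varnothing$.

After inverting finitely many primes, $M$ and the action extend to a projective model $\mathcal{M}$ on which
$\mathcal{M}^g$ is finite \'etale and disjoint from $\mathcal{M}^h$. Let $v \nmid 3$ be any remaining place which
splits completely in $k(\mu_3)$ and in the residue fields of $M^g$. The compositum of the unramified cubic
extension of $k_v$ with a ramified cyclic cubic extension gives a homomorphism
\[ \rho: \Gal(\overline{k_v}/k_v) \ra \langle g,h \rangle \subset S_n \]
which maps inertia onto $\langle g \rangle$ and some Frobenius element to $h$. Let $\tau_v$ be its torsor.

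An equivariant morphism $\tau_v \ra M_{k_v}$ would give $x \in M(\overline{k_v})$ with
$\sigma(x) = \rho(\sigma)x$ for all $\sigma$. Taking $\sigma$ in inertia shows that the reduction
$\overline{x}$ lies on $\mathcal{M}^g$. By the choice of $v$ it is $\F_v$-rational. Taking $\sigma$ to be the
Frobenius element then gives $h\overline{x} = \overline{x}$, a contradiction.
\end{proof}

\noindent
Now let $X \ra Y$ be an $S_n$-cover of dimension at most $2$. Let $Y_1,\ldots,Y_r$ be those two-dimensional
components of $Y$ whose preimage $X_i$ is geometrically irreducible with $\kappa = 0$. The minimal model $M_i$ of
$X_i$ is unique, so $S_n$ acts on it and $X_i \dra M_i$ is equivariant. Apply Lemma \ref{LOCALLEMMA} to each
$M_i$, choosing distinct places $v_i$ at which nothing has yet been prescribed. Add the torsors $\tau_{v_i}$ to
the prescribed ones and apply Proposition \ref{FAMILY}.

\medskip\noindent
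Suppose that every $D_P$ with $P \in \Sigma$ is a specialization. Since $\rank B \geq 3$, Theorem \ref{TOOL} and
Corollary \ref{TOOLCOR} apply. The group $A_n$ does not act faithfully on a curve of genus at most one. So
$(X_0)_{\C}$ is itself a basic surface: it is rational or has $\kappa = 0$. It is not rational, because $S_6$
does not embed in the plane Cremona group, by the classification of the finite subgroups of that group
\cite{DI}. Hence $X_0 = X_i$ for some $i \geq 1$.

By Theorem \ref{TOOL}a), there are $P \in \Sigma$ and $y \in Y_i(k)$ such that $X_y \cong D_P$ and $X_y$ lies in
the domain of $X_i \dra M_i$. Over $k_{v_i}$ this gives an equivariant morphism from $\tau_{v_i}$ to $M_i$,
which is impossible. Thus $\pd_k(S_n) \geq 3$. Joubert's polynomial gives $\pd_k(S_6) \leq 3$, and part a) is
proved.

\subsection{Three parameters}
By part c), it is enough to show that $b(n) \geq 4$ for large $n$. There is no classification of Calabi--Yau
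threefolds to appeal to, so we use Ricci-flat metrics. Consider the following statements in dimension $e$.

\medskip\noindent
(M$_e$) An irreducible complex variety of dimension $e$ with an action of a finite group, which is not uniruled
and has $\kappa \leq 0$, is equivariantly birational to a projective variety $M$ with terminal singularities and
$K_M \sim_{\Q} 0$.

\medskip\noindent
Each ample class on such an $M$ contains a unique singular Ricci-flat K\"ahler metric with bounded potentials,
and this metric is smooth on $M_{\mathrm{reg}}$ \cite{EGZ}.

\medskip\noindent
(R$_e$) For every such $M$ and every ample class, the metric completion of $M_{\mathrm{reg}}$, with the volume
measure extended by zero, is a compact $\RCD(0,2e)$ space.

\medskip\noindent
Both statements hold for $e \leq 3$. For (M$_e$) this is the equivariant minimal model program together with
abundance; see \cite{KM} and \cite{Kawamata92}. For $e \leq 2$ the variety $M$ is smooth, and (R$_e$) holds
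because the Ricci curvature is nonnegative. The statement (R$_3$) is a theorem of Fu, Guo and Song \cite{FGS},
who allow log terminal singularities. So part b) is the case $d = 3$ of the next result, which does not depend
on Theorem \ref{BL}.

\begin{thm}
\label{GEOMTHM}
If \textup{(M$_e$)} and \textup{(R$_e$)} hold for all $e \leq d$, then $b(n) > d$ for all sufficiently large $n$.
\end{thm}

\noindent
We need only two properties of an $\RCD(0,2e)$ space $(Z,\delta,\mu)$. There is a constant $C \geq 1$, depending
only on $e$, such that for every ball $\mathcal{B}(z,r)$ and every Lipschitz function $f$ with mean zero on it,
\begin{equation}
\label{PI}
\mu(\mathcal{B}(z,2r)) \leq C \mu(\mathcal{B}(z,r)), \qquad
\int_{\mathcal{B}(z,r)} |f|^2 \leq C r^2 \int_{\mathcal{B}(z,Cr)} |\nabla f|^2.
\end{equation}
The first is the Bishop--Gromov inequality \cite{Sturm}. The second follows from the first and the $L^1$
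Poincar\'e inequality of \cite{Rajala}, by \cite[Thm.~5.1]{HK}.

\medskip\noindent
The dimension count in the following lemma is that of Colding--Minicozzi \cite{CM} and Kleiner \cite{Kleiner}.
For fundamental groups of smooth manifolds much more is known \cite{KW}.

\begin{lemma}
\label{REPLEMMA}
Let $(Z,\delta,\mu)$ be the metric completion of a connected Riemannian manifold, with the volume measure
extended by zero. Suppose that $Z$ is compact and satisfies (\ref{PI}). If a finite group $H$ acts nontrivially
on the manifold by isometries, then $H$ has a nontrivial complex representation whose dimension is bounded in
terms of $C$ alone.
\end{lemma}

\begin{proof}
Choose $z_0 \in Z$ not fixed by $H$. Since (\ref{PI}) is invariant under scaling, we may assume that the orbit
$Hz_0$ has diameter $1$. Choose $h_0 \in H$ with $\delta(z_0,h_0z_0) = 1$. The set
$\Omega_t = \{ z \ | \ \delta(z,Hz_0) < t \}$ is $H$-stable and lies between $\mathcal{B}(z_0,t)$ and
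$\mathcal{B}(z_0,t+1)$. On complex Lipschitz functions we have the $H$-invariant Hermitian forms
\[ N(f) = \int_{\Omega_1} |f|^2, \qquad E(f) = \int_{\Omega_2} |\nabla f|^2. \]

Put $f_1(z) = \delta(z,z_0) - \delta(z,h_0z_0)$, and let $\mathcal{F}$ be the span of its translates under $H$.
The average of these translates is zero, so $\mathcal{F}$ has no nonzero invariant vector. We have
$|\nabla f_1| \leq 2$ almost everywhere and $|f_1| \geq \frac12$ on $\mathcal{B}(z_0,\frac14)$. Hence
\[ E(f_1) \leq 4 \mu(\mathcal{B}(z_0,3)) \leq 4C^4 \mu(\mathcal{B}(z_0,\tfrac14)) \leq 16C^4 N(f_1). \]
Let $\Lambda = 17C^4$. The invariant Hermitian form $\Lambda N - E$ on $\mathcal{F}$ is positive at $f_1$.
Diagonalizing it with respect to an invariant inner product, we find a nonzero subrepresentation
$\mathcal{F}_+ \subset \mathcal{F}$ on which it is positive definite.

Let $0 < \epsilon \leq 1/C$, and let $z_1,\ldots,z_J$ be a maximal $\epsilon$-separated subset of $\Omega_1$. The
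balls $\mathcal{B}(z_j,\epsilon)$ cover $\Omega_1$, and the balls $\mathcal{B}(z_j,C\epsilon)$ lie in
$\Omega_2$. By the doubling inequality, $J$ is bounded in terms of $C$ and $\epsilon$, and each point lies in at
most $C'$ of the larger balls, where $C'$ depends only on $C$. Fix $\epsilon$, depending only on $C$, so that
$CC'\epsilon^2\Lambda \leq 1$. If $f \in \mathcal{F}_+$ has mean zero on every $\mathcal{B}(z_j,\epsilon)$, then
(\ref{PI}) gives
\[ \Lambda N(f) \leq \Lambda CC' \epsilon^2 E(f) \leq E(f), \]
so $f = 0$. Therefore $\dim \mathcal{F}_+ \leq J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{GEOMTHM}]
Let $A_n$, with $n \geq 6$, act faithfully on a basic variety $F$ of dimension $e \leq d$. By theorems of
Prokhorov--Shramov \cite{PS} and Birkar \cite{Birkar}, a finite group acting faithfully on a rationally
connected variety of dimension $e$ has a normal abelian subgroup of index bounded in terms of $e$. So $n$ is
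bounded if $F$ is rationally connected.

Otherwise, take a model $M$ as in (M$_e$) and an $A_n$-invariant ample class on it. By uniqueness, $A_n$
preserves the Ricci-flat metric in this class. By (R$_e$) and Lemma \ref{REPLEMMA}, it has a nontrivial
representation of dimension bounded in terms of $e$. Such a representation has dimension at least $n-1$, so
again $n$ is bounded.
\end{proof}

\noindent
This completes the proof of the Main Theorem.

\subsection{A complement: specialization at places}
One can also define specialization in terms of fields. Start with a Galois extension $\mathcal{E}/\mathcal{K}$
of function fields of transcendence degree $d$ over $k$, with group $S_n$, and take its residue extensions at
arbitrary places of $\mathcal{K}/k$ with residue field $k$. For $n \geq 6$ and $d < n-1$ this does not affect our
bounds.

\medskip\noindent
Indeed, let $M$ be a smooth projective equivariant model of $\mathcal{E}$. If a residue extension $L/k$ has
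group $S_n$, then the center of the place gives an equivariant morphism $\Spec L \ra M$. The geometric points in
its image form one orbit under $S_n$ and also one orbit under $\Gal(\kbar/k)$. These two actions commute, so the
points have a common stabilizer in $S_n$, which is normal. It acts faithfully on a tangent space of dimension
$d$, so it does not contain $A_n$ and is trivial. Thus $L$ is a specialization of the $S_n$-cover given by the
free locus of $M$.

\section{Conjectures in higher dimension}
\noindent
We expect the answer to Question \ref{QUES}b) to be positive already for symmetric groups.

\begin{conj}
\label{CONJ1}
For every number field $k$, $\pd_k(S_n)$ tends to infinity with $n$.
\end{conj}

\noindent
By part c) of the Main Theorem, this is implied by a statement with no arithmetic in it.

\begin{conj}
\label{CONJ2}
The function $b(n)$ tends to infinity with $n$.
\end{conj}

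\noindent
By Theorem \ref{GEOMTHM}, Conjecture \ref{CONJ2} holds if (M$_e$) and (R$_e$) hold for all $e$. The first is a
case of the existence of good minimal models, and the second is the expected regularity of singular Ricci-flat
metrics. These two statements are the only points at which the proof of part b) uses that the dimension is at
most three.

\begin{thebibliography}{99}

\bibitem{Birkar} C. Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of
Math. 193 (2021), 347--405.

\bibitem{Bresciani} G. Bresciani, \emph{A higher dimensional Hilbert irreducibility theorem}, arXiv:2101.01090.

\bibitem{BR} J. Buhler and Z. Reichstein, \emph{On the essential dimension of a finite group}, Compositio Math.
106 (1997), 159--179.

\bibitem{CHM} L. Caporaso, J. Harris and B. Mazur, \emph{Uniformity of rational points}, J. Amer. Math. Soc. 10
(1997), 1--35.

\bibitem{CM} T. Colding and W. Minicozzi, \emph{Harmonic functions on manifolds}, Ann. of Math. 146 (1997),
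725--747.

\bibitem{Debes} P. D\`ebes, \emph{Galois covers with prescribed fibers: the Beckmann--Black problem}, Ann. Scuola
Norm. Sup. Pisa 28 (1999), 273--286.

\bibitem{DI} I. Dolgachev and V. Iskovskikh, \emph{Finite subgroups of the plane Cremona group}, in: Algebra,
arithmetic, and geometry, Vol. I, Progr. Math. 269 (2009), 443--548.

\bibitem{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler--Einstein metrics}, J. Amer. Math.
Soc. 22 (2009), 607--639.

\bibitem{FGS} X. Fu, B. Guo and J. Song, \emph{RCD structures on singular K\"ahler spaces in complex dimension
three}, preprint, 2025.

\bibitem{HK} P. Haj{\l}asz and P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000),
no.~688.

\bibitem{KW} V. Kapovitch and B. Wilking, \emph{Structure of fundamental groups of manifolds with Ricci curvature
bounded below}, arXiv:1105.5955.

\bibitem{Kawamata81} Y. Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981),
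253--276.

\bibitem{Kawamata92} Y. Kawamata, \emph{Abundance theorem for minimal threefolds}, Invent. Math. 108 (1992),
229--246.

\bibitem{Kleiner} B. Kleiner, \emph{A new proof of Gromov's theorem on groups of polynomial growth}, J. Amer.
Math. Soc. 23 (2010), 815--829.

\bibitem{Kollar} J. Koll\'ar, \emph{Subadditivity of the Kodaira dimension: fibers of general type}, Adv. Stud.
Pure Math. 10 (1987), 361--398.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in
Math. 134, 1998.

\bibitem{KL} J. K\"onig and F. Legrand, \emph{Non-parametric sets of regular realizations over number fields},
J. Algebra 497 (2018), 302--336.

\bibitem{KLN} J. K\"onig, F. Legrand and D. Neftin, \emph{On the local behavior of specializations of function
field extensions}, Int. Math. Res. Not. (2019), 2951--2980.

\bibitem{KN} J. K\"onig and D. Neftin, \emph{The local dimension of a finite group over a number field}, Trans.
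Amer. Math. Soc. 375 (2022), 4783--4808.

\bibitem{Kraft} H. Kraft, \emph{A result of Hermite and equations of degree 5 and 6}, J. Algebra 297 (2006),
234--253.

\bibitem{ONeil} C. O'Neil, \emph{Sampling spaces and arithmetic dimension}, in: Number theory, analysis and
geometry, Springer, 2012, 499--518.

\bibitem{OAI} OpenAI, \emph{Vojta's conjecture and strong Bombieri--Lang}, OpenAI Math Release preprint,
December 11, 2026.

\bibitem{PS} Yu. Prokhorov and C. Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. 138 (2016),
403--418.

\bibitem{Rajala} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric
spaces}, Calc. Var. Partial Differential Equations 44 (2012), 477--494.

\bibitem{RY} Z. Reichstein and B. Youssin, \emph{Essential dimensions of algebraic groups and a resolution theorem
for $G$-varieties}, with an appendix by J. Koll\'ar and E. Szab\'o, Canad. J. Math. 52 (2000), 1018--1056.

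\bibitem{Sturm} K.-T. Sturm, \emph{On the geometry of metric measure spaces II}, Acta Math. 196 (2006), 133--177.

\bibitem{Zarhin} Yu. Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7
(2000), 123--132.

\end{thebibliography}

\end{document}
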